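# The sharp Singleton bound for flag-rank-metric codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen the Singleton-like bound of Alfarano, Neri and Zullo for flag-rank-metric codes. The new bound holds over every field and is attained over rational function fields of every characteristic. This determines the best field-independent bound for all but $O(n^{3/2})$ of the roughly $n^2/4$ possible minimum distances. For all but the $n-2$ largest distances, we decide whether maximum flag-rank distance codes exist over some field. We also determine the optimal dimension over algebraically closed fields for all parameters, and obtain optimal codes of distances 5 and 7 over large finite fields.

## 1. Introduction

Let $U(n,F)$ be the space of upper triangular $n\times n$ matrices over a field $F$. For $M\in U(n,F)$, let $M_{[i]}$ be the block in rows $1,\dots,i$ and columns $i,\dots,n$. The (flag-rank) *weight* of $M$ is $\sum_{i=1}^n\operatorname{rk}M_{[i]}$. The dimension of $U(m,F)$ and its largest weight are, respectively,
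$$\tau(m)=\binom{m+1}{2},\qquad \omega(m)=\left\lfloor\frac{(m+1)^2}{4}\right\rfloor .$$

A *code* is a subspace of $U(n,F)$. Its minimum distance $\delta$ is the least weight of a nonzero element. We use the parameter $w=\delta-1$. For $1\le w<\omega(n)$, put
$$\rho_F(n,w)=\text{the least codimension of a code in }U(n,F)\text{ of minimum distance}>w .$$

### Previous results

Fourier and Nebe [FN] introduced these codes and treated $\delta=\omega(n)$. The main theorem of Alfarano, Neri and Zullo [ANZ] is
$$\rho_F(n,w)\ \ge\ \sigma(w):=w+\lfloor\sqrt w\rfloor\left\lfloor\frac{\sqrt{4w+1}-1}{2}\right\rfloor. \tag{1}$$
Equivalently,
$$\sigma(w)=\tau(m)+j,\qquad\text{where } w=\omega(m)+j \text{ with } j\ge0 \text{ and } m\text{ maximal}. \tag{2}$$

Codes attaining (1) are called *maximum flag-rank distance* (MFRD) codes. Over suitable fields they are known for $\delta\le4$, for $\delta=\omega(n)$, for $\delta=\omega(n)-1$ with $n$ odd, and for $n=\delta=5$ [FN, ANZ]. The paper [ANZ] asks for further cases of equality and for the sharp bound over algebraically closed fields.

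To my knowledge, (1) is still the best field-independent bound. It is the one used in the recent paper [AMZ], which adds a sphere-packing bound over finite fields and records that the existence theory of MFRD codes is incomplete.

### New results

Define
$$\gamma(w)=\max\Big\{\sum_i\tau(m_i)\ :\ m_1,m_2,\ldots\ge 1,\ \ \sum_i\omega(m_i)\le w\Big\},\qquad D(w)=2w-\gamma(w),$$
where the maximum is over finite lists of integers.

**Theorem 1.** Let $1\le w<\omega(n)$.

**(a)** Let $m_1,\dots,m_s\ge1$ and $0\le j\le m_1$ satisfy $j+\sum\omega(m_i)\le w$ and $\min(j,1)+\sum m_i\le n$. Then, over every field $F$,
$$\rho_F(n,w)\ge j+\sum_i\tau(m_i).$$
In particular, $\rho_F(n,w)\ge\gamma(w)$ whenever $n\ge 2D(w)$.

**(b)** Let $K=\mathbb C(t)$, or let $K$ be a rational function field in countably infinitely many variables over any field. Then $\rho_K(n,w)\le\gamma(w)$.

Consequently,
$$\min_F\rho_F(n,w)=\gamma(w)\qquad\text{for all } n\ge 2D(w).$$

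The case $s=1$ of (a) is the bound (1). The next statement quantifies the gain and the range.

**Proposition 2.** For $w\ge1$,
$$\sqrt w-\tfrac12\le D(w)\le\sqrt w+2w^{1/4}.$$
With $j$ as in (2), we have $\gamma(w)-\sigma(w)\ge\max\{\lfloor j/2\rfloor,\ j-2\sqrt j\}$. Moreover, $\gamma(w)=\sigma(w)$ if and only if $j\le1$.

Thus $\gamma(w)>\sigma(w)$ for a set of $w$ of density one, and the gain is as large as $(1-o(1))\sqrt w$. The condition $n\ge2D(w)$ holds for all $w\le n^2/4-2n^{3/2}$.

| $\delta=w+1$ | 9 | 12 | 15 | 25 | 49 | 100 |
|---|---|---|---|---|---|---|
| old bound $\sigma(w)$ | 12 | 17 | 23 | 40 | 84 | 180 |
| sharp bound $\gamma(w)$ | 13 | 18 | 24 | 42 | 88 | 186 |

Some condition on $n$ is necessary. For $\delta=9$ we have $2D(8)=6$, and for $n=5$ there is a code of codimension 12 [FN].

**Corollary 3.** Let $n\ge3$ and $2\le\delta\le\omega(n-2)+2$. An MFRD code of minimum distance $\delta$ exists in $U(n,F)$ for some field $F$ if and only if $\delta-1$ or $\delta-2$ has the form $\ell^2$ or $\ell(\ell+1)$.

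Since $\omega(n)-\omega(n-2)=n$, this omits only the $n-2$ largest distances.

The next theorem answers Problem (3) of [ANZ, §5].

**Theorem 4.** Let $F$ be algebraically closed and $1\le w<\omega(n)$. Let $\nu(w)$ be the least integer $\nu\ge0$ with $\nu(n+1-\nu)\ge w$. The variety of matrices of weight at most $w$ has dimension $2w-\nu(w)$, and
$$\rho_F(n,w)=2w-\nu(w).$$

**Theorem 5.** Let $4\le w<\omega(n)$. Then $\rho_{\mathbb F_q}(n,w)\le 2w-2$ for all $q\ge q_0(n)$. In particular, for such $q$, MFRD codes exist with $\delta=5$ for every $n\ge4$, and with $\delta=7$ for every $n\ge5$.

We do not prove that $\gamma(w)$ is attained over finite fields in general. Nor do we determine $\min_F\rho_F(n,w)$ in general when $n<2D(w)$.

### Methods

Theorem 1(a) uses the classical code–anticode argument. The main work is Theorem 1(b). There we take a generic pencil as parity-check matrix and view a codeword as a rational curve. Differentiating with respect to the coefficients of the pencil gives a degree inequality for a vector bundle on $\mathbb P^1$. This adapts the method of Clemens, Ein and Voisin for curves on generic hypersurfaces [C, E, V]. A lattice-path inequality then turns the degree estimate into exactly $\gamma(w)$.

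The factorization in Section 3 is the minimal realization of time-varying systems theory [DV]. Motzkin paths were connected with flag codes in [AN].

## 2. The lower bound

If $a,b\ge0$ are integers with $|a-b|\le1$, and $m=a+b$, a direct check gives
$$\omega(m)=\tau(a)+\tau(b)=ab+\max(a,b),\qquad \tau(m)=\omega(m)+ab. \tag{3}$$
Hence $\tau(m)=2\omega(m)-\lceil m/2\rceil$.

An optimal list in the definition of $\gamma(w)$ has $\sum\omega(m_i)=w$, since otherwise we could append a 1. Therefore
$$D(w)=\min\Big\{\sum\lceil m_i/2\rceil:\ \sum\omega(m_i)=w\Big\}. \tag{4}$$
The function $\gamma$ is nondecreasing and superadditive. Lists of 2's with at most one 1 show that
$$\gamma(z)\ge\lfloor 3z/2\rfloor . \tag{5}$$

**Proof of Theorem 1(a).** Call a subspace a *$v$-anticode* if all its elements have weight at most $v$. A code of minimum distance $>w$ meets a $w$-anticode trivially. Its codimension is therefore at least the dimension of the anticode.

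The space $U(m,F)$ is an $\omega(m)$-anticode of dimension $\tau(m)$. For $1\le j\le m$, consider the matrices in $U(m+1,F)$ whose last column vanishes outside its bottom $j$ entries. Those entries occur only in the last $j$ blocks $M_{[i]}$, and raise the rank of each by at most one. So these matrices form an $(\omega(m)+j)$-anticode of dimension $\tau(m)+j$.

The weight of a block-diagonal matrix is the sum of the weights of its diagonal blocks. Indeed, each $M_{[i]}$ is a corner block of a single diagonal block, padded with zeros. Now place along the diagonal the anticode for $(m_1,j)$, or $U(m_1,F)$ if $j=0$, followed by $U(m_2,F),\dots,U(m_s,F)$ and zeros. This gives a $w$-anticode of dimension $j+\sum\tau(m_i)$.

Finally, by (4), an optimal list for $\gamma(w)$ has $\sum m_i\le2D(w)$. ∎

**Proof of Proposition 2.** Take an optimal list in (4), and put $d_i=\lceil m_i/2\rceil$ and $D=D(w)=\sum d_i$. Then
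$$w\le\sum d_i(d_i+1)\le D(D+1), \tag{6}$$
so $D\ge\sqrt w-\frac12$.

Write $w=\omega(m)+j$ as in (2), and put $\ell=\lceil m/2\rceil=\lfloor\sqrt w\rfloor$. Then $j\le\ell$ and $\sigma(w)=2w-\ell-j$. By (4),
$$D(w)\le\ell+D(j)\le \ell+j\le2\sqrt w.$$
Applying this estimate to $j$ gives $D(w)\le\ell+2\sqrt j\le\sqrt w+2w^{1/4}$.

Next, $\gamma(w)\ge\tau(m)+\gamma(j)$. Hence $\gamma(w)-\sigma(w)\ge\gamma(j)-j$, which is at least $\lfloor j/2\rfloor$ and at least $j-2\sqrt j$.

It remains to show $D\ge\ell+j$ when $j\le1$. Since $w\ge\ell^2$, (6) gives $D\ge\ell$. Suppose $j=1$ and $D=\ell$. Then $w$ is not a value of $\omega$, so the list has at least two terms and $\ell\ge2$. This gives
$$w\le\sum d_i(d_i+1)\le \ell(\ell-1)+2\le\ell^2<w,$$
a contradiction. ∎

## 3. Realizations

The *profile* of $M\in U(n,F)$ is $e=(e_0,\dots,e_{n+1})$, where $e_i=\operatorname{rk}M_{[i]}$ and $e_0=e_{n+1}=0$. Let $E_i$ be the row space of $M_{[i]}$, with $E_0=E_{n+1}=0$. Define linear maps as follows:

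- $A_i:E_{i-1}\to E_i$ deletes the first coordinate;
- $B_i:F\to E_i$ sends $1$ to the last row of $M_{[i]}$;
- $C_i:E_i\to F$ takes the first coordinate.

Then
$$M_{ab}=C_bA_b\cdots A_{a+1}B_a\qquad(a\le b), \tag{7}$$
and, for $1\le i\le n$,
$$(A_i,B_i):E_{i-1}\oplus F\to E_i\ \text{ is surjective},\qquad (C_i,A_{i+1}):E_i\to F\oplus E_{i+1}\ \text{ is injective}. \tag{8}$$

It follows that $e$ is a *Motzkin path*: a sequence of nonnegative integers with $e_0=e_{n+1}=0$ and $|e_i-e_{i-1}|\le1$. Write $|e|=\sum e_i$, and let $u(e)$ be the number of $i$ with $e_i=e_{i-1}+1$. There are equally many up and down steps, so
$$\sum e_i^2-\sum e_{i-1}e_i=\tfrac12\sum(e_i-e_{i-1})^2=u(e). \tag{9}$$

## 4. A lattice-path inequality

Write $\Delta x_i=x_i-x_{i-1}$.

**Lemma 6.** Let $e$ be a Motzkin path, with $w=|e|$ and $u=u(e)$. Let $x_i,y_i\ge0$, for $0\le i\le n+1$, be real numbers satisfying
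$$x_i+y_i=e_i,\qquad \Delta x_i\le1,\qquad \Delta y_i\ge-1.$$
Put $G=\sum_{i=1}^{n+1}(x_{i-1}y_i-x_iy_{i-1})$. Then
$$3w+G-u\le2\gamma(w)+1.$$

**Proof.** For fixed $e$, the admissible vectors $x$ form a polytope, and $G=\sum(x_{i-1}e_i-x_ie_{i-1})$ is linear in $x$. We may therefore assume that $x$ is a vertex.

Call step $i$ *tight* if $\Delta x_i=1$ or $\Delta y_i=-1$, and *loose* otherwise. The loose steps cut $\{0,\dots,n+1\}$ into intervals, which we call *runs*.

Every run contains an index with $x_i=0$ or $y_i=0$. Otherwise we could add a small $\pm\varepsilon$ to all $x_i$ in that run and stay in the polytope. Increments on tight steps are integers, so all $x_i$ and $y_i$ are integers. Hence:

- a tight step has $(\Delta x_i,\Delta y_i)\in\{(1,0),(1,-1),(0,-1)\}$;
- a loose step has $(\Delta x_i,\Delta y_i)=(-a_i,b_i)$, with integers $a_i,b_i\ge0$ and $|a_i-b_i|\le1$.

Put $a_i=b_i=0$ on tight steps. Let $m_i=a_i+b_i$, and let $f$ be the number of steps $(1,-1)$.

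*Claim 1: $\sum\max(a_i,b_i)=u+f$.*

Let $g$ be the number of steps $(1,0)$. Since $x_0=x_{n+1}=0$, we have $\sum a_i=g+f$. The other up steps of $e$ are those with $b_i=a_i+1$, and there are $u-g$ of them. Adding the two counts proves the claim.

*Claim 2: $G\le\sum a_ib_i-f$.*

Put $z_i=\min(x_{i-1},x_i)$. Since $\sum(x_iy_i-x_{i-1}y_{i-1})=0$,
$$G=\sum(x_{i-1}+x_i)\Delta y_i=\sum(2z_i+|\Delta x_i|)\Delta y_i=2\sum z_i\Delta y_i+\sum a_ib_i-f.$$
It suffices to show that each run $[p,p']$ contributes at most $0$ to $\sum z_i\Delta y_i$.

Along the run, $x$ is nondecreasing and $y$ is nonincreasing. If $p=0$, every term is therefore nonpositive. If $p\ge1$, then step $p$ is loose, so $z_p=x_p$. For $p<i\le p'$ we have $z_i\ge x_p$ and $\Delta y_i\le0$. Thus
$$\sum_{i=p}^{p'}z_i\Delta y_i\le x_p(y_{p'}-y_{p-1})\le x_py_{p'}=0.$$
The last equality holds because $x_p$ and $y_{p'}$ are the minima of $x$ and $y$ on the run.

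*Claim 3: $\sum\omega(m_i)\le w$.*

For every step,
$$\tau(a_i)\le x_i+\tau(x_{i-1})-\tau(x_i).$$
Indeed, if $\Delta x_i=1$, both sides vanish. Otherwise $x_{i-1}=x_i+a_i$, and $\tau$ is superadditive. Summing gives $\sum\tau(a_i)\le\sum x_i$. The same argument applied to $y$, read backwards, gives $\sum\tau(b_i)\le\sum y_i$. The claim now follows from (3).

By Claims 1 and 2 and by (3),
$$G-u\le\sum\big(a_ib_i-\max(a_i,b_i)\big)=\sum\big(2\tau(m_i)-3\omega(m_i)\big).$$
Let $z=w-\sum\omega(m_i)$, which is nonnegative by Claim 3. Using (5),
$$3w+G-u\le2\sum\tau(m_i)+3z\le2\Big(\sum\tau(m_i)+\gamma(z)\Big)+1\le2\gamma(w)+1.\qquad∎$$

## 5. Codes attaining the bound

Let $k$ be a field, $V=U(n,k)$, and $r\ge1$. Regard linear maps $V\to k^r$ as $r\times\tau(n)$ matrices. Call a pair $(P_0,P_1)$ of such matrices *generic* if every pair of matrices of that size equals $(\partial P_0,\partial P_1)$ for some derivation $\partial:k\to k$, applied entrywise.

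There are two basic examples.

- The field $k$ is a rational function field over any field, and the entries of $P_0,P_1$ are distinct variables. Use $k$-linear combinations of partial derivatives.
- The field is $k=\mathbb C$, and the entries are algebraically independent over $\mathbb Q$. Use the fact that derivations extend along field extensions in characteristic zero.

Theorem 1(b) therefore follows from the next result, taking $r=\gamma(w)$ and using that $\gamma$ is nondecreasing.

**Theorem 7.** Let $(P_0,P_1)$ be generic. If a nonzero $M\in U(n,k(t))$ of weight $w$ satisfies $(P_0+tP_1)(M)=0$, then $r<\gamma(w)$.

We use standard facts about $\mathbb P^1_k$. Coherent subsheaves of vector bundles are vector bundles. Every vector bundle is a direct sum of line bundles $\mathcal O(d)$, by Grothendieck's theorem (see [HM] for arbitrary $k$). If all summands of a bundle have degree $\le0$, then every subsheaf has degree $\le0$. If all have degree $\ge0$, then every quotient sheaf has degree $\ge0$.

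**Proof.** Scale and homogenize $M$ so that its entries are forms of a common degree $h\ge0$ in $k[t_0,t_1]$, without common factor. Then $M$ is a nowhere vanishing section of $V\otimes\mathcal O(h)$. It satisfies $P(M)=0$, where $P=t_0P_0+t_1P_1$. Let $e$ be its profile over $k(t)$, and let $u=u(e)\ge1$.

*Step 1: realization by vector bundles.* Let $\mathcal E_i$ be the image of the map $\mathcal O(-h)^i\to\mathcal O^{n-i+1}$ given by the rows of $M_{[i]}$. Put $\mathcal E_0=\mathcal E_{n+1}=0$. Each $\mathcal E_i$ is a vector bundle of rank $e_i$ whose summands have degrees in $[-h,0]$.

As in Section 3, we have maps
$$A_i:\mathcal E_{i-1}\to\mathcal E_i,\qquad B_i:\mathcal O(-h)\to\mathcal E_i,\qquad C_i:\mathcal E_i\to\mathcal O$$
satisfying (7). They give a surjection and an injection of sheaves,
$$\mathcal E_{i-1}\oplus\mathcal O(-h)\twoheadrightarrow\mathcal E_i,\qquad \mathcal E_{i-1}(h)\hookrightarrow\mathcal O(h)\oplus\mathcal E_i(h). \tag{10}$$

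*Step 2: the bundle of first-order deformations.* Put
$$\mathcal F=\bigoplus_{i=1}^n\Big(\mathcal Hom(\mathcal E_{i-1},\mathcal E_i)\oplus\mathcal E_i(h)\oplus\mathcal E_i^\vee\Big),$$
and write its local sections as $(\dot A_i,\dot B_i,\dot C_i)_i$. All summands of $\mathcal F$ have degree $\ge-h$.

Define $\mu:\mathcal F\to V\otimes\mathcal O(h)$ by the product rule. That is, the $(a,b)$ entry of the image is the sum of all products obtained from (7) by replacing exactly one factor with its dotted version. Define also
$$\iota:\bigoplus_i\mathcal End(\mathcal E_i)\to\mathcal F,\qquad (g_i)_i\mapsto(g_iA_i-A_ig_{i-1},\ g_iB_i,\ -C_ig_i)_i .$$
Then $\mu\iota=0$, by telescoping.

The map $\iota$ is injective on every fibre. Indeed, if $\iota(g)=0$ at a point and $g_{i-1}=0$ there, then $g_iA_i=0$ and $g_iB_i=0$. The surjection in (10) then gives $g_i=0$, and induction starts with $g_0=0$.

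Hence $\mathcal T=\operatorname{coker}\iota$ is a vector bundle. By (9), and since endomorphism bundles have degree zero,
$$\operatorname{rk}\mathcal T=2w-u,\qquad \deg\mathcal T=hw+\sum_i\big(e_{i-1}\deg\mathcal E_i-e_i\deg\mathcal E_{i-1}\big). \tag{11}$$
The composite $P\circ\mu$ induces a map $\psi:\mathcal T\to\mathcal O(h+1)^r$.

*Step 3: differentiation.* By genericity, choose a $k$-vector space $W$ of derivations such that $\partial\mapsto\partial P$ is an isomorphism
$$W\ \cong\ \operatorname{Hom}(V,k^r)\otimes H^0(\mathcal O(1)).$$
Here derivations act on forms coefficientwise.

Fix splittings of the $\mathcal E_i$, so that $A_i,B_i,C_i$ become matrices of forms. Then
$$s_\partial=(\partial A_i,\partial B_i,\partial C_i)_i$$
is a global section of $\mathcal F$, depending $k$-linearly on $\partial$. These sections define a map $\phi:W\otimes\mathcal O\to\mathcal T$.

Differentiating (7) gives $\mu(s_\partial)=\partial M$. Differentiating $P(M)=0$ gives $P(\partial M)=-(\partial P)(M)$. Thus $-\psi\phi$ is the composite
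$$W\otimes\mathcal O\longrightarrow\big(V^*\otimes\mathcal O(1)\big)^r\longrightarrow\mathcal O(h+1)^r. \tag{12}$$
The first map evaluates sections, and the second is contraction with $M$. Both are surjective, so $\psi\phi$ and $\psi$ are surjective.

Suppose $h=0$. Then all $\mathcal E_i$ are trivial, and so is $\mathcal T$. Since $M$ is constant and nonzero, (12) is surjective on global sections. Hence $2r\le h^0(\mathcal T)=2w-u$, so $r<w\le\gamma(w)$. From now on assume $h\ge1$.

*Step 4: the kernel of $\psi$.* Call a coherent sheaf $\mathcal S$ *good* if $H^1(\mathcal S(h-1))=0$. Quotients and extensions of good sheaves are good. A vector bundle is good exactly when all its summands have degree $\ge-h$. In particular, $\mathcal F$ is good, and hence so are $\mathcal T$ and $\operatorname{coker}\phi$.

The kernel of the first map in (12) is a sum of copies of $\mathcal O(-1)$, so it is good. The kernel of the second is $\mathcal R(1)^r$, where $\mathcal R=\ker(V^*\otimes\mathcal O\to\mathcal O(h))$. The summands of $\mathcal R$ have nonpositive degrees adding up to $-h$, so $\mathcal R(1)$ is good. Therefore $\ker(\psi\phi)$ is good.

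Let $\mathcal N=\ker\psi$. Since $\psi\phi$ is surjective, there is an exact sequence
$$\ker(\psi\phi)\xrightarrow{\ \phi\ }\mathcal N\longrightarrow\operatorname{coker}\phi\longrightarrow0.$$
So $\mathcal N$ is a good vector bundle, of rank $2w-u-r$.

The section $(0,B_i,0)_i$ of $\mathcal F$ is mapped by $\mu$ to $M$. As $M\ne0$ and $P(M)=0$, it gives a nonzero section of $\mathcal N$. Thus one summand of $\mathcal N$ has degree $\ge0$, and all the others have degree $\ge-h$. Consequently
$$\deg\mathcal T-r(h+1)=\deg\mathcal N\ge-h(2w-u-r-1). \tag{13}$$

*Step 5: conclusion.* Put
$$x_i=-\frac{\deg\mathcal E_i}{h},\qquad y_i=\frac{\deg\mathcal E_i(h)}{h}.$$
These numbers are nonnegative, and $x_i+y_i=e_i$. The kernel of the surjection in (10) has degree $\le0$, which gives $\Delta x_i\le1$. The cokernel of the injection in (10) has degree $\ge0$, which gives $\Delta y_i\ge-1$. So Lemma 6 applies.

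By (11), $\deg\mathcal T=h(w+G)$. Dividing (13) by $h$ and rearranging, we obtain
$$2r+1+\frac rh\ \le\ 3w+G-u\ \le\ 2\gamma(w)+1.$$
Hence $r<\gamma(w)$. ∎

This completes the proof of Theorem 1.

**Proof of Corollary 3.** Write $w=\delta-1=\omega(m)+j$ as in (2). The values of $\omega$ are the numbers $\ell^2$ and $\ell(\ell+1)$, so the stated condition is equivalent to $j\le1$.

If $j\le1$, then $\gamma(w)=\sigma(w)<\tau(n)$. By Theorem 1, there is a nonzero code over $\mathbb C(t)$ of codimension $\sigma(w)$ and minimum distance at least $\delta$. Since $\sigma$ is strictly increasing, (1) shows that its minimum distance is exactly $\delta$.

If $j\ge2$, then $\omega(m)\le w-2<\omega(n-2)$, so $m+3\le n$. Apply Theorem 1(a) with $m_1=m$, $m_2=2$, and $j-2$ in place of $j$. Over every field, this gives
$$\rho_F(n,w)\ge\tau(m)+3+(j-2)=\sigma(w)+1.\qquad∎$$

## 6. Algebraically closed fields and finite fields

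**Lemma 8.** Let $e$ be a Motzkin path, and let $X_e$ be the set of matrices with profile $e$. Over an algebraically closed field, $X_e$ is nonempty of dimension $2|e|-u(e)$. Over $\mathbb F_q$, it has $O_n(q^{2|e|-u(e)})$ elements.

**Proof.** Consider tuples of linear maps $(A_i,B_i,C_i)$ as in Section 3, with $F^{e_i}$ in place of $E_i$. They form an affine space of dimension $2|e|+\sum e_{i-1}e_i$.

The tuples satisfying (8) form an open subset $R_e$. It is nonempty: if every $A_i$ has maximal rank, then its kernel and cokernel have dimension at most one, so suitable $B_i$ and $C_i$ exist.

Given a tuple in $R_e$, define $M$ by (7), and put
$$\theta_i:F^{e_i}\to F^{n-i+1},\qquad v\mapsto(C_bA_b\cdots A_{i+1}v)_{b\ge i}.$$
By (8) and descending induction, $\theta_i$ is injective. By (8) and ascending induction, the vectors $A_i\cdots A_{a+1}B_a(1)$ with $a\le i$ span $F^{e_i}$. Their images under $\theta_i$ are the rows of $M_{[i]}$.

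Hence $M\in X_e$, and the $\theta_i$ identify the tuple with the one attached to $M$ in Section 3. So $R_e\to X_e$ is surjective, and its fibres are the orbits of $\prod\mathrm{GL}(e_i,F)$, acting freely by change of bases. Both assertions now follow from (9). ∎

**Proof of Theorem 4.** Put $N=n+1$. A Motzkin path with $u$ up steps has $2u\le N$ and $e_i\le\min(i,N-i,u)$. Hence $|e|\le u(N-u)$, so $u(e)\ge\nu(|e|)$. Since $\nu(v+1)\le\nu(v)+1$, the function $2v-\nu(v)$ is increasing. By Lemma 8, every $X_e$ with $|e|\le w$ has dimension at most $2w-\nu(w)$.

For equality, write $\nu=\nu(w)$ and $c=w-(\nu-1)(N-\nu+1)$. Then $1\le c\le N-2\nu+1$. Start with the path $\min(i,N-i,\nu-1)$ and add 1 at the positions $\nu,\dots,\nu+c-1$. The result is a Motzkin path with $|e|=w$ and $u(e)=\nu$.

The matrices of weight at most $w$ therefore form a closed cone of dimension $2w-\nu$. By the projective dimension theorem, every subspace of smaller codimension meets this cone nontrivially. A general subspace of codimension $2w-\nu$ meets it only in $0$. ∎

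**Proof of Theorem 5.** Put $r=2w-2$. Implied constants depend only on $n$. Call a nonzero matrix of weight at most $w$ *long* if $M_{a,a+w-1}\ne0$ for some $a$, and *short* otherwise.

*Short matrices.* There are $O(q^r)$ of them. Lemma 8 gives this for every profile except those with $|e|=w$ and $u(e)=1$. Such a profile is the indicator of an interval $[a,b]$ with $b=a+w-1$. In that case $M_{ab}=0$ forces one of the scalar factors in (7) to vanish, which saves a factor of $q$ in the count of Lemma 8. The short matrices are closed under nonzero scaling, so they lie on $O(q^{r-1})$ lines through the origin.

*Long matrices.* Suppose $M$ is long, with $M_{ab}\ne0$ and $b=a+w-1$. Then the blocks $M_{[a]},\dots,M_{[b]}$ have rank one and all other blocks vanish. So $M$ is a multiple of an element of the set $Y_a$ of matrices of the form
$$M_{ij}=\alpha_i\beta_j\quad(a\le i\le j\le b),\qquad \alpha_a=\beta_b=1,$$
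with all other entries zero. Note that $|Y_a|=q^r$.

Consider differences of two elements of $Y_a$. The $r$ entries in row $a$ or column $b$ of the block, other than the corner $(a,b)$, are $\beta_j-\beta_j'$ and $\alpha_i-\alpha_i'$. Prescribe arbitrary nonzero values for them. The $w-2$ diagonal entries $\alpha_i\beta_i-\alpha_i'\beta_i'$, for $a<i<b$, can then still be chosen arbitrarily by varying $\beta_i'$. The nonzero differences therefore determine at least
$$L=(q-1)^{r-1}q^{w-2}$$
distinct lines.

*Choice of the code.* Choose a uniformly random linear map $P:U(n,\mathbb F_q)\to\mathbb F_q^r$. It kills each line with probability $q^{-r}$, and these events are pairwise independent. The probability that it kills a short matrix is $O(1/q)$. By Chebyshev's inequality, the probability that it is injective on a given $Y_a$ is at most
$$q^r/L=O(q^{3-w})=O(1/q).$$

For large $q$ we can thus fix a map $P$ that kills no short matrix and is injective on no $Y_a$. Since $|Y_a|=q^r$, there are vectors $z_a\in\mathbb F_q^r\setminus P(Y_a)$. Put
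$$P'(M)=P(M)-\sum_aM_{a,a+w-1}\,z_a,$$
where the sum is empty if $n<w$.

If $M$ is short, then $P'(M)=P(M)\ne0$. If $M\in Y_a$, then $P'(M)=P(M)-z_a\ne0$. So $\ker P'$ has codimension at most $r$ and contains no nonzero matrix of weight at most $w$.

Finally, $\sigma(4)=6$ and $\sigma(6)=10$, so $2w-2=\sigma(w)$ for $w\in\{4,6\}$. As in the proof of Corollary 3, the resulting codes are MFRD. ∎
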